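# Propositional dynamic logic over arbitrary finite FL-algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a finite, complete Hilbert calculus for many-valued propositional dynamic logic (PDL), with tests and Kleene star, over every finite FL-algebra with truth constants. Neither commutativity nor integrality is assumed. Validity is EXPTIME-complete for every nontrivial such algebra. The constants cannot be dropped in general: over a certain eight-element chain, no finite calculus whose rules preserve validity in models is complete. Our method also gives completeness and decidability for constant-free PDL over the infinite Gödel algebra $[0,1]$.

## 1. Previous work and new results

In many-valued PDL, both formulas and transitions take values in an algebra $X$. Sedlár [13] proved decidability for every finite FL-algebra $X$. He proved completeness when $X$ is also **commutative and integral** and every element is named by a constant. His language has **no tests and no Kleene star**, only transitive closure. He left open the addition of tests and star, and the removal of commutativity, integrality, constants and finiteness.

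The closest other results known to me are these.

- For finite Łukasiewicz chains, Sedlár [14] proved completeness and EXPTIME-completeness. Teheux [15] had treated these chains with two-valued transitions.
- Hansen and Poiger [8] prove coalgebraic completeness theorems over finite commutative integral algebras, without iteration. Manoorkar and Poiger [10] treat weighted programs with iteration, but with two-valued formulas.
- Bou, Esteva, Godo and Rodríguez [3] axiomatize basic modal logic over finite commutative integral algebras with constants, and over finite Łukasiewicz chains without constants. They axiomatize global consequence only for two-valued transitions.
- Over the Gödel algebra $[0,1]$, completeness and decidability are known for basic modal logic [4, 5] and linear temporal logic [1].

Let $O\subseteq\{\cup,\,;\,,{}^*,{}^+,?\}$ be the set of program constructors in the language. The setting of [13] is $O=\{\cup,\,;\,,{}^+\}$.

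**Theorem A.** *For every finite FL-algebra $X$ with constants and every $O$, the calculus $\mathsf{PDL}(X)$ of Section 2 is sound and complete. It can be presented by finitely many schemata. After adding the propositional rules valid in $X$, it is also complete for global consequence from finitely many premises.*

**Theorem B.** *For every finite FL-algebra $X$ with constants and $|X|\ge2$, validity of $\varphi$ is decidable in time $|X|^{O(|\varphi|)}$. It is EXPTIME-complete whenever $O$ contains $\cup$ and one of ${}^*,{}^+$.*

**Theorem C.** *There is an eight-element commutative integral FL-chain $E$ such that, for every $O$, constant-free PDL over $E$ has no complete finite calculus whose rules preserve validity in each model. The same holds for the basic modal logic over $E$.*

**Theorem D.** *For every $O$, constant-free PDL over the Gödel algebra $[0,1]$, with both boxes and diamonds, is decidable and has a finite sound and complete calculus.*

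Theorem A removes four restrictions from the main theorem of [13]. Theorem C shows that the assumption on constants cannot be removed for calculi of the same kind. It does not cover merely admissible rules or rules with side conditions. Theorem D treats one infinite algebra. To my knowledge, all four theorems are new beyond the special cases listed above.

## 2. Semantics and calculus

An *FL-algebra* is a lattice with a monoid operation $(\cdot,1)$, a distinguished element $0$, and residuals satisfying
$$xy\le z\iff y\le x\backslash z\iff x\le z/y.$$
It is *integral* if $1$ is its top. As in [13], write $x\to y$ for $y/x$, and $x\leftrightarrow y$ for $(x\to y)\wedge(y\to x)$. Residuation gives
$$(x\to y)x\le y,\qquad x\to(y\to z)=xy\to z,\qquad c\backslash(x\to y)=x\to(c\backslash y).\tag{1}$$
"With constants" means that every $c\in X$ is named in the signature, by the same symbol $c$. "Constant-free" means that only $0,1$ are named.

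Formulas are built from countably many variables using the operations of $X$ and boxes $[\alpha]\varphi$. Programs are built from countably many atomic programs using $O$.

Suppose $X$ is a complete lattice. A *model* has a nonempty set $W$, maps $R_a:W^2\to X$ for atomic $a$, and values $\|p\|\in X^W$. Connectives act pointwise, and
$$\|[\alpha]\varphi\|(s)=\bigwedge_t\bigl(R_\alpha(s,t)\to\|\varphi\|(t)\bigr).$$
Union is pointwise join, and composition is the matrix product $(RQ)(s,t)=\bigvee_vR(s,v)Q(v,t)$. The relation $R_{\chi?}$ has diagonal $\|\chi\|$ and is $\bot$ elsewhere. Finally,
$$R_{\alpha^*}=\bigvee_{n\ge0}R_\alpha^n,\qquad R_{\alpha^+}=\bigvee_{n\ge1}R_\alpha^n,$$
where $R^0$ has diagonal $1$ and is $\bot$ elsewhere.

A formula $\varphi$ is *valid in a model* if $1\le\|\varphi\|$, and *valid* if it is valid in all models. It is a *global consequence* of $\Gamma$ if it is valid in every model validating $\Gamma$.

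### Modal algebras

A *modal algebra* will mean an FL-algebra that is a complete lattice, with operators $\Box_a$ preserving all meets. Given values for the variables, evaluate formulas by $\|[\alpha]\varphi\|=\Box_\alpha\|\varphi\|$, where
$$\begin{gathered}
\Box_{\alpha\cup\beta}x=\Box_\alpha x\wedge\Box_\beta x,\qquad
\Box_{\alpha;\beta}x=\Box_\alpha\Box_\beta x,\qquad
\Box_{\chi?}x=\|\chi\|\to x,\\
\Box_{\alpha^*}x=\bigwedge_{n\ge0}\Box_\alpha^nx,\qquad
\Box_{\alpha^+}x=\bigwedge_{n\ge1}\Box_\alpha^nx.
\end{gathered}\tag{2}$$
Every $\Box_\alpha$ preserves all meets.

A model gives the *complex algebra* $X^W$, with $(\Box_af)(s)=\bigwedge_t(R_a(s,t)\to f(t))$. Evaluation in this algebra agrees with evaluation in the model. This follows from (1) and the law $\bigvee_i x_i\to\bigwedge_jy_j=\bigwedge_{i,j}(x_i\to y_j)$.

Homomorphisms are required to preserve the propositional operations, the constants and the atomic boxes. **A homomorphism with finite domain preserves the values of all formulas**, by induction, because each meet in (2) then has only finitely many distinct terms.

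### The calculus

A *tautology* is a propositional term $t$ such that $1\le t$ holds identically in $X$. The *base calculus* has three parts. We write $\Rightarrow$ for inference.

**Propositional part.** All instances of tautologies, and the rules
$$\varphi,\ \varphi\to\psi\Rightarrow\psi,\qquad
\varphi,\psi\Rightarrow\varphi\wedge\psi,\qquad
\varphi\to\psi\Rightarrow\varphi\backslash\psi,\qquad
\varphi\backslash\psi\Rightarrow\varphi\to\psi.$$

**Modal part.**
$$\top\to[\alpha]\top,\qquad
([\alpha]\varphi\wedge[\alpha]\psi)\to[\alpha](\varphi\wedge\psi),\qquad
\varphi\to\psi\Rightarrow[\alpha]\varphi\to[\alpha]\psi.$$

**Program part**, for the constructors in $O$. The axioms are
$$\begin{gathered}
{}[\alpha\cup\beta]\varphi\leftrightarrow([\alpha]\varphi\wedge[\beta]\varphi),\qquad
[\alpha;\beta]\varphi\leftrightarrow[\alpha][\beta]\varphi,\qquad
[\chi?]\varphi\leftrightarrow(\chi\to\varphi),\\
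[\alpha^*]\varphi\leftrightarrow(\varphi\wedge[\alpha][\alpha^*]\varphi),\qquad
[\alpha^+]\varphi\leftrightarrow[\alpha](\varphi\wedge[\alpha^+]\varphi).
\end{gathered}$$
The induction rules are
$$\psi\to(\varphi\wedge[\alpha]\psi)\Rightarrow\psi\to[\alpha^*]\varphi,\qquad
\psi\to[\alpha](\varphi\wedge\psi)\Rightarrow\psi\to[\alpha^+]\varphi.$$

For finite $X$ with constants, $\mathsf{PDL}(X)$ is the base calculus together with
$$[\alpha](c\backslash\varphi)\leftrightarrow(c\backslash[\alpha]\varphi)\qquad(c\in X).\tag{C}$$

The corresponding axiom in [3, 13] uses $\to$, and is not sound in general without commutativity. Axiom (C) uses the other residual, and is sound by the last identity in (1). The remaining axioms are valid, and all rules preserve validity in each model, by residuation and (2). For example, $y\le x\wedge\Box_\alpha y$ implies $y\le\Box_\alpha^nx$ for every $n$. This proves soundness.

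## 3. From underivability to a finite algebra

The proof in [13] needs program relations to respect an equivalence of states, which fails for tests and star. We instead filtrate the Lindenbaum algebra, an idea going back to McKinsey [11]. Only the atomic boxes will then need a relational representation.

Consider the following equations for a map $\ell$ from formulas to an FL-algebra:
$$\begin{aligned}
\ell([\alpha\cup\beta]\psi)&=\ell([\alpha]\psi)\wedge\ell([\beta]\psi),&
\ell([\alpha;\beta]\psi)&=\ell([\alpha][\beta]\psi),\\
\ell([\alpha^*]\psi)&=\ell(\psi)\wedge\ell([\alpha][\alpha^*]\psi),&
\ell([\alpha^+]\psi)&=\ell([\alpha](\psi\wedge[\alpha^+]\psi)),\\
\ell([\chi?]\psi)&=\ell(\chi)\to\ell(\psi).
\end{aligned}\tag{3}$$
A set $\Phi$ is *closed* if it is closed under subformulas, including those in tests, and contains the formulas on the right of an equation whenever it contains the one on the left. This is the Fischer–Ladner closure [7]. The closure of $\varphi$ has $O(|\varphi|)$ members, since each symbol occurrence contributes at most two.

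A *labelling* is a map on a closed set that respects connectives and constants and satisfies (3). For a labelling $\ell$ of $\Phi$ in a modal algebra, and a program $\alpha$ with tests in $\Phi$, define $\Box^\ell_\alpha$ by (2), using $\ell(\chi)$ in place of $\|\chi\|$.

**Lemma 1.** *Suppose $\ell([a]\psi)\le\Box_a\ell(\psi)$ whenever $[a]\psi\in\Phi$ and $a$ is atomic. Then*
$$\ell([\alpha]\psi)\le\Box_\alpha^\ell\ell(\psi)\qquad\text{for all }[\alpha]\psi\in\Phi.$$
*If the reverse inequalities also hold, the valuation $\|p\|=\ell(p)$ gives $\|\psi\|=\ell(\psi)$ for all $\psi\in\Phi$.*

*Proof.* Induct on $\alpha$. Tests and unions follow directly from (3). For composition,
$$\ell([\alpha][\beta]\psi)\le\Box^\ell_\alpha\ell([\beta]\psi)\le\Box^\ell_\alpha\Box^\ell_\beta\ell(\psi).$$
For star, $y=\ell([\alpha^*]\psi)$ satisfies $y\le\ell(\psi)\wedge\Box_\alpha^\ell y$, so $y\le(\Box_\alpha^\ell)^n\ell(\psi)$ for all $n\ge0$. For plus, $y=\ell([\alpha^+]\psi)$ satisfies $y\le\Box_\alpha^\ell(\ell(\psi)\wedge y)$, which gives the same inequalities for $n\ge1$.

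The last assertion follows by induction on formula length. In the case $[\alpha]\psi$, the tests of $\alpha$ are shorter members of $\Phi$, so $\Box_\alpha=\Box_\alpha^\ell$. ∎

### The Lindenbaum algebra

Fix an extension of the base calculus and a finite set $\Gamma$ of premises. Put $\varphi\preceq\psi$ if $\Gamma\vdash\varphi\to\psi$.

This relation is a preorder, by the tautologies $x\to x$ and $(y\to z)\to((x\to y)\to(x\to z))$. The conjunction rule and the identities
$$(z\to x)\wedge(z\to y)=z\to(x\wedge y),\qquad (x\to z)\wedge(y\to z)=(x\vee y)\to z$$
make $\wedge$ and $\vee$ its meet and join. The identities $xy\to z=x\to(y\to z)$ and $(xy)\backslash z=y\backslash(x\backslash z)$, with the last two propositional rules, give both residuation laws for $\preceq$.

Each connective is therefore monotone or antitone in each argument, and we may quotient by mutual $\preceq$. The resulting bounded FL-algebra $L$ satisfies all identities of $X$. Each $[\alpha]$ induces an operator on $L$ preserving $\wedge$ and $\top$. Since $1\to x=x$, a formula is derivable from $\Gamma$ exactly when its class is at least $1$.

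**Proposition 2.** *Suppose $X$ generates a locally finite variety, as every finite algebra does. If $\Gamma\nvdash\varphi$, there are a finite subalgebra $B$ of the propositional reduct of $L$ and operators making $B$ a modal algebra, such that*
$$y\le\Box_ax\iff y\le[a]x\qquad(x,y\in B).\tag{4}$$
*Under some valuation in $B$, we have $1\le\|\gamma\|$ for all $\gamma\in\Gamma$, and $1\nleq\|\varphi\|$.*

*Proof.* Let $\Phi$ be the closure of $\Gamma\cup\{\varphi\}$, and let $\ell(\psi)$ be the class of $\psi$ in $L$. Let $B$ be generated by $\ell[\Phi]\cup\{\bot,\top\}$ under the propositional operations. It is finite. Define
$$\Box_ax=\bigvee\{y\in B:y\le[a]x\}.$$
This gives (4), and so $\Box_a$ preserves $\wedge$ and $\top$. The program axioms make $\ell$ a labelling. By (4), it satisfies the hypothesis of Lemma 1.

It remains to prove the reverse inequalities. We show, by induction on programs $\alpha$ with tests in $\Phi$, that
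$$\Box_\alpha^\ell x\le[\alpha]x\qquad\text{for every }x\in B.\tag{5}$$
Atomic programs, tests and unions are immediate. For composition,
$$\Box_\alpha^\ell\Box_\beta^\ell x\le[\alpha]\Box_\beta^\ell x\le[\alpha][\beta]x.$$
For star, $y=\Box_{\alpha^*}^\ell x$ belongs to $B$, so
$$y=x\wedge\Box_\alpha^\ell y\le x\wedge[\alpha]y.$$
The induction rule gives $y\le[\alpha^*]x$. For plus, $y=\Box^\ell_{\alpha^+}x$ satisfies $y=\Box_\alpha^\ell(x\wedge y)\le[\alpha](x\wedge y)$, and the other induction rule applies.

Lemma 1 now gives $\|\psi\|=\ell(\psi)$ on $\Phi$. ∎

## 4. Proof of Theorem A

In this section $X$ is finite, and its constants belong to the signature of every algebra.

**Proposition 3.** *Let $B$ be a nontrivial finite modal algebra satisfying $\Box_a(c\backslash x)=c\backslash\Box_ax$ for all $a$ and all $c\in X$.*

1. *If $B$ satisfies the identities of $X$, it is a homomorphic image of a subalgebra of a finite complex algebra $X^T$.*
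2. *If $B$ satisfies the quasi-identities of $X$, it embeds in a finite complex algebra $X^T$.*

*Proof.* In case 1, let $T=X^B$ be the set of all maps $B\to X$. In case 2, let $T$ be the set of propositional homomorphisms $B\to X$. For $b\in B$, define $\hat b\in X^T$ by $\hat b(t)=t(b)$. Let $P$ be the propositional subalgebra of $X^T$ generated by these functions.

There is a surjective propositional homomorphism $\pi:P\to B$ with $\pi\hat b=b$. In case 1, this holds because $P$ is free on the $\hat b$ in the variety generated by $X$. In case 2, $T$ separates the points of $B$: otherwise the operation tables of $B$ would give a quasi-identity true in $X$ and false in $B$. So in case 2 the map $b\mapsto\hat b$ is an isomorphism onto $P$, and $\pi$ is its inverse.

Put $\varepsilon=\bigwedge\{g\in P:1\le\pi g\}$. This meet is finite, so $1\le\pi\varepsilon$. For $f,g\in P$,
$$\pi g\le\pi f\quad\Longrightarrow\quad\varepsilon\le g\backslash f\quad\Longrightarrow\quad g\varepsilon\le f.\tag{6}$$

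Fix an atomic program $a$, and write $\Box$ for its operator on $B$. Define
$$R_a(s,t)=\Bigl(\bigwedge_{b\in B}s(\Box b)\backslash t(b)\Bigr)\cdot\varepsilon(t),$$
and let $\blacksquare$ be the corresponding box on $X^T$. It suffices to prove that, for every $f\in P$,
$$\blacksquare f\in P\qquad\text{and}\qquad\pi(\blacksquare f)=\Box\pi f.$$

*Membership.* We have
$$\blacksquare f=\bigwedge_{t\in T}\left(\Bigl(\bigwedge_b\widehat{\Box b}\,\backslash\,t(b)\Bigr)\varepsilon(t)\to f(t)\right).$$
Here $t(b)$, $\varepsilon(t)$ and $f(t)$ are constants. The right side is thus a finite term in the generators of $P$.

*Lower bound.* Take $b=\pi f$. By (6), for all $s,t\in T$,
$$s(\Box b)\,R_a(s,t)\le t(b)\varepsilon(t)\le f(t).$$
Hence $\widehat{\Box b}\le\blacksquare f$. Applying $\pi$ gives $\Box\pi f\le\pi(\blacksquare f)$.

*Upper bound.* For each map $d:B\to X$, define $k_d,m_d\in P$ and $c_d\in X$ by
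$$k_d=\Bigl(\bigwedge_bd(b)\backslash\hat b\Bigr)\varepsilon,\qquad
m_d=\bigwedge_bd(b)\backslash\widehat{\Box b},\qquad
c_d=\bigwedge_{t\in T}\bigl(k_d(t)\to f(t)\bigr).$$
Then $c_dk_d\le f$. Applying $\pi$ and using $1\le\pi\varepsilon$ gives
$$\bigwedge_bd(b)\backslash b\ \le\ c_d\backslash\pi f.$$
Now apply $\Box$, which preserves meets and commutes with each $c\backslash(-)$. We get $\pi m_d\le c_d\backslash\Box\pi f$, that is,
$$c_d\cdot\pi m_d\le\Box\pi f.\tag{7}$$

Given $s\in T$, choose $d(b)=s(\Box b)$. For this $d$ we have $k_d(t)=R_a(s,t)$, so $c_d=(\blacksquare f)(s)$. Also $m_d(s)\ge1$. Consequently
$$\blacksquare f\le\bigvee_{d\in X^B}c_dm_d.$$
The join is finite. Applying $\pi$ and (7) gives $\pi(\blacksquare f)\le\Box\pi f$. ∎

**Completeness.** Suppose $\varphi$ is not a theorem. Take $B$ from Proposition 2 with $\Gamma=\varnothing$. For $x,y\in B$, axiom (C) and (4) give
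$$y\le\Box_a(c\backslash x)\iff cy\le[a]x\iff cy\le\Box_ax\iff y\le c\backslash\Box_ax.$$
So Proposition 3(1) applies. Lift the refuting valuation from $B$ to $P$ along $\pi$. Both $\pi$ and the inclusion $P\subseteq X^T$ preserve values of formulas, because $P$ is finite. Hence $1\nleq\|\varphi\|$ in the resulting model on $T$.

**Global consequence.** The propositional rules valid in $X$ preserve validity in models. If they are added, $L$ satisfies every quasi-identity of $X$, because $x=y$ is equivalent to $1\le x\leftrightarrow y$. For finite $\Gamma$ with $\Gamma\nvdash\varphi$, Propositions 2 and 3(2) then give a model validating $\Gamma$ but not $\varphi$.

**Finite presentation.** Baker's theorem [2] says that a finite algebra of finite signature generating a congruence-distributive variety has a finite equational basis. It applies to $X$ with its constants, since $X$ has a lattice reduct. Keep the finitely many tautology schemata needed to construct $L$ as a bounded FL-algebra, and add $s\leftrightarrow t$ for each equation $s=t$ of such a basis. Then $L$ still satisfies all identities of $X$, so every instance of a tautology remains derivable. This proves Theorem A. ∎

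## 5. Proof of Theorem B

### Upper bound

We adapt Pratt's elimination method [12]. Let $\Phi$ be the closure of $\varphi$. Start with the set $W$ of all labellings $s:\Phi\to X$. On the current set $W$, put
$$R_a(s,t)=\bigwedge_{[a]\psi\in\Phi}s([a]\psi)\backslash t(\psi),\qquad \ell(\psi)(s)=s(\psi).$$
The labelling $\ell:\Phi\to X^W$ satisfies the hypothesis of Lemma 1. Delete any $s$ for which
$$(\Box_\alpha^\ell\ell(\psi))(s)\nleq s([\alpha]\psi)\quad\text{for some }[\alpha]\psi\in\Phi,$$
and repeat. When nothing can be deleted, Lemma 1 shows that every surviving labelling is realized by a state of a model.

Conversely, let $M$ be any model. Let $\mathrm{tp}(v)$ be the labelling of $\Phi$ realized at its state $v$, and suppose all these labellings are still in $W$. Residuation gives $R_a^M(v,v')\le R_a(\mathrm{tp}(v),\mathrm{tp}(v'))$. By induction using (2),
$$(\Box_\alpha^\ell f)\circ\mathrm{tp}\le\Box_\alpha^M(f\circ\mathrm{tp})\qquad(f\in X^W).$$
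Taking $f=\ell(\psi)$ shows that no $\mathrm{tp}(v)$ is deleted. Hence $\varphi$ is valid exactly when $1\le s(\varphi)$ for every survivor $s$.

There are at most $|X|^{|\Phi|}$ deletions. In each round, compute $\Box_\alpha^\ell$ through its $W\times W$ matrix, using $\ell(\chi)$ for tests. The increasing iteration computing a star or plus stabilizes within $|X||W|^2$ steps. The total time is $|X|^{O(|\varphi|)}$.

### Lower bound

We encode alternating machines, as in [7]. The additional difficulty is that weighted transitions weaken hypotheses placed under an iterated box. We deal with it by making these hypotheses two-valued.

Call $e\in X$ a *projector* if $e\le1$, $e^2=e$, and $e$ commutes with every element. Products of projectors are projectors. Since $X$ is nontrivial, $1\ne\bot$. Choose $e$ minimal among the projectors different from $\bot$. Define the terms
$$\nu(x)=1\wedge x\wedge x^2\wedge\bigwedge_{c\in X}\bigl((c\backslash(xc))\wedge((cx)/c)\bigr),\qquad N(x)=\nu^{|X|}(x),$$
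where the exponent on $\nu$ denotes iteration.

The iteration is decreasing, so $y=N(x)$ is a fixed point of $\nu$. Thus $y\le1$, $y\le y^2$, and $cy=yc$ for every $c$. So $N(x)$ is a projector below $x$. Also $N(x)=1$ if $1\le x$. By minimality of $e$,
$$eN(x)\in\{\bot,e\},\qquad\text{and}\qquad eN(x)=e\ \Longrightarrow\ e\le x.\tag{8}$$

Since APSPACE equals EXPTIME [6], fix a polynomial-space alternating machine accepting an EXPTIME-complete language. We may assume that each configuration $C$ has two successors $C^0,C^1$, possibly equal, and that halting configurations loop. Acceptance is defined inductively from the accepting states.

For a given input, configurations are words of a fixed polynomial length, with the state attached to the scanned symbol. Symbol $i$ of $C^j$ is a function $\delta_j$ of symbols $i-1,i,i+1$ of $C$. Use variables $p_{i,y}$ and $z$, and put $\widehat C=\bigwedge_i p_{i,C(i)}$. Let $\gamma$ be the conjunction of the following implications:

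- $(p_{i-1,x}\wedge p_{i,y}\wedge p_{i+1,x'})\to[a_j]p_{i,\delta_j(x,y,x')}$, where at the tape ends a missing neighbour is treated as blank and its conjunct is omitted;
- $p_{i,y}\to z$, if $y$ carries an accepting state;
- $(p_{i,y}\wedge[a_j]z)\to z$ for $j=0,1$, if $y$ carries an existential state;
- $(p_{i,y}\wedge[a_0]z\wedge[a_1]z)\to z$, if $y$ carries a universal state.

Set $H=e\cdot N(\gamma)$ and $G=[(a_0\cup a_1)^*]H$, or equivalently $G=H\wedge[(a_0\cup a_1)^+]H$. For the initial configuration $I$, consider
$$\bigl(e\cdot(G\wedge\widehat I)\bigr)\to z.\tag{9}$$
Since $N$ is a fixed term, (9) is constructible in polynomial time. We show that it is valid exactly when $I$ is accepted.

Suppose $I$ is not accepted. Take the reachable configurations as states, with weight $1$ on successor edges and $\bot$ elsewhere. Give the $p_{i,y}$ their intended values in $\{\bot,\top\}$. Let $z$ be $\top$ at accepted configurations and $\bot$ elsewhere. Then $\gamma\ge1$ and $G=e$ everywhere, so (9) fails at $I$.

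For the converse, work in any model. We prove the following by induction on the stage at which a reachable configuration $C$ is accepted:
$$w=ew\ \text{ and }\ w\le\|G\wedge\widehat C\|(s)\quad\Longrightarrow\quad w\le\|z\|(s).\tag{10}$$
We may assume $w\ne\bot$. Then $\|H\|(s)\neq\bot$, so $e\le\|\gamma\|(s)$ by (8). For each conjunct $\psi\to\chi$ of $\gamma$, it follows that
$$w\le\|\psi\|(s)\quad\Longrightarrow\quad w=ew\le\|\chi\|(s).$$
The transition conjuncts and the valid formula $G\to[a_j]G$ therefore give $w\le\|[a_j](G\wedge\widehat{C^j})\|(s)$.

For every $t$, the element $w'=wR_{a_j}(s,t)$ thus satisfies $w'=ew'$ and $w'\le\|G\wedge\widehat{C^j}\|(t)$. If $C^j$ was accepted earlier than $C$, induction gives $w'\le\|z\|(t)$ for all $t$, and hence $w\le\|[a_j]z\|(s)$. The appropriate acceptance conjunct now proves (10), including the base case.

If $I$ is accepted, apply (10) with $C=I$ and $w=e\cdot\|G\wedge\widehat I\|(s)$. This shows that (9) is valid. ∎

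## 6. Proof of Theorem C

A *finite calculus* is a finite set of schematic rules, each with finitely many premises and no side conditions. Axioms are rules without premises. Schemata may contain metavariables for formulas and programs, as well as particular variables and atomic programs. Call the calculus *model-sound* if every rule instance preserves validity in each model. The calculi of [13] and Theorem A are model-sound.

### The algebra

Let $E$ be the chain
$$0<h<h'<m<k<k'<u<1.$$
Multiplication is commutative with unit $1$, and
$$kk=h,\qquad kk'=k'k'=h',\qquad uk=uk'=uu=m.$$
All other products of two elements below $1$ are $0$.

Multiplication is monotone. It is associative, since any product of three elements below $1$ is $0$. As $E$ is a finite chain and $0$ is absorbing, multiplication is residuated. We have $1\to y=y$, and $x\to y=1$ for $x\le y$, and $x\to y=u$ for $y<x\le m$. The remaining values of $x\to y$ appear in this table.

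| | $y=0$ | $h$ | $h'$ | $m$ | $k$ | $k'$ |
|---|---|---|---|---|---|---|
| $x=k$ | $m$ | $k$ | $k'$ | $u$ | $1$ | $1$ |
| $x=k'$ | $m$ | $m$ | $k'$ | $u$ | $u$ | $1$ |
| $x=u$ | $m$ | $m$ | $m$ | $u$ | $u$ | $u$ |

Two facts follow by inspection.

- The sets $D=\{0,h,m,k,u,1\}$ and $D'=\{0,h',m,k',u,1\}$ are subalgebras, and erasing primes is an isomorphism $\tau:D'\to D$.
- For every $y\in E$, we have $k'\to y\in D'$.

### A family of valid formulas

Fix an atomic program $a$. Using variables $q_0,\dots,q_7$, define
$$\begin{aligned}
\delta&=\bigwedge_{j<7}\bigl((q_{j+1}\to q_j)^3\to0\bigr),&
\xi_0&=\delta\to q_5,\\
\xi_{i+1}&=([a]\xi_i)^3\to[a](\xi_i^2),&
\theta_n&=\delta\to(q_5\to\xi_n).
\end{aligned}$$
Recall that $x^3=0$ unless $x=1$. Thus $\delta$ has value $1$ when $q_0,\dots,q_7$ list $E$ in increasing order, and value $0$ otherwise. In the first case $q_5$ has value $k'$.

In every model, $\|\xi_i\|\ge k'$ at every state. This is clear for $i=0$. For the induction step, if $\|[a]\xi_i\|(s)\ne1$, then $\|\xi_{i+1}\|(s)=1$. Otherwise $R_a(s,t)\le\|\xi_i\|(t)$ for all $t$. Then $k'R_a(s,t)\le\|\xi_i\|(t)^2$, which gives $\|\xi_{i+1}\|(s)\ge k'$.

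Hence every $\theta_n$ is valid.

### An algebra refuting $\theta_n$

For $n\ge2$, let $C_n$ consist of the functions $f:\{0,\dots,n\}\to E$ with $f(i)\in D$ for $0<i<n$. Use pointwise operations, and set
$$(\Box_af)(0)=1,\qquad(\Box_af)(1)=\tau(k'\to f(0)),\qquad(\Box_af)(i)=k\to f(i-1)\quad(i\ge2).$$
All other atomic boxes are constantly $1$. This is a finite modal algebra.

Let $q_0,\dots,q_7$ list $E$ increasingly at positions $0$ and $n$. Give all remaining variable values the value $1$. Then $\|\xi_0\|(0)=k'$, and so $\|\xi_1\|(1)=\tau(k'\to h')=k$. Since $k\to k^2=k$, induction gives $\|\xi_i\|(i)=k$ for $1\le i\le n$. Therefore
$$\|\theta_n\|(n)=k'\to k=u\ne1.\tag{11}$$

We will show that each model-sound rule holds in $C_n$ for large $n$. The reason is that programs cannot see further than two positions.

Consider a modal algebra of $E$-valued functions on an interval of integers, with pointwise operations and meets. Say that an operator $F$ has *profile* $(r_0,r_1,r_2)$ at $i$ if $i-2$ lies in the interval, $r_j\le k^j$ for each $j$, and
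$$(Ff)(i)=\bigwedge_{j=0}^2\bigl(r_j\to f(i-j)\bigr)\quad\text{for all }f.$$
Here $k^0=1$.

**Lemma 4.** *Suppose the atomic programs in $\alpha$ have given profiles at $i,i-1,i-2$. Then $\Box_\alpha$ has a profile at $i$ determined by $\alpha$, those profiles, and the values of its tests at those three positions.*

*Proof.* Regard $\alpha$ as a regular expression whose letters are atomic programs and tests. By (2), $\Box_\alpha$ is the meet, over the words of this expression, of the corresponding compositions of operators. A test with value $r$ acts with coefficients $(r,0,0)$.

Expand one composition from the left, starting with coefficients $(1,0,0)$ at $i$. Suppose a term has reached position $i-j$ with coefficient $r_j\le k^j$. If the next letter has coefficients $(s_0,s_1,s_2)$ there, (1) replaces this term by terms at $i-j-l$ with coefficients $r_js_l\le k^{j+l}$. When $j+l\ge3$, the coefficient is $0$, so the term equals $1$ and can be discarded.

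Only the three stated positions are ever consulted. Terms at the same position, including those from different words, are collected by joining their coefficients. ∎

**Lemma 5.** *Let $\rho$ be a model-sound rule. For all sufficiently large $n$, every instance of $\rho$ preserves the property of having value $1$ in $C_n$ under the above valuation.*

*Proof.* Take an instance $\sigma\rho$ whose premises have value $1$ at all positions.

*Positions below $n$.* The map
$$f\longmapsto\bigl(f(0),\tau^{-1}f(1),\dots,\tau^{-1}f(n-1)\bigr)$$
is a homomorphism from $C_n$ to the complex algebra of the path with $R_a(i,i-1)=k'$ and all other weights $0$. The premises are valid in the resulting model, so the conclusion is too. Hence the conclusion has value $1$ in $C_n$ at every position below $n$.

*Position $n$.* Identify the metavariables of $\rho$ with distinct fresh variables and atomic programs, so that $\rho$ is itself a rule instance. Define $C_n^\sigma$ from $C_n$ by interpreting each atomic program $b$ by $\Box_{\sigma b}$ and each variable $p$ by $\|\sigma p\|$. The value of $\psi$ in $C_n^\sigma$ is the value of $\sigma\psi$ in $C_n$.

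The atomic boxes of $C_n$ have profile $(0,k,0)$ or $(0,0,0)$ at every $i\ge2$. By Lemma 4, the atomic boxes of $C_n^\sigma$ have profiles at every $i\ge4$. Fix such profiles. Let the *colour* $\kappa(i)$, for $i\ge4$, record:

- the profiles at $i$ of the atomic programs in $\rho$;
- the values at $i$, in $C_n^\sigma$, of all subformulas of $\rho$, including those in tests.

The number of colours has a bound $K$ depending only on $\rho$. If $n>K^2+5$, there are $6\le i<j\le n$ with
$$(\kappa(i-1),\kappa(i-2))=(\kappa(j-1),\kappa(j-2)).$$
Define $x_0=n$. Put $x_{t+1}=x_t-1$ if $x_t>i$, and $x_{t+1}=j-1$ if $x_t=i$. Then $x_t\ge6$ for all $t$, and
$$(\kappa(x_{t+1}),\kappa(x_{t+1}-1))=(\kappa(x_t-1),\kappa(x_t-2)).$$
Applying this at $t$ and $t+1$ gives
$$\kappa(x_{t+l})=\kappa(x_t-l)\qquad(l=0,1,2).\tag{12}$$

Build a model on $\{0,-1,-2,\dots\}$. At $-t$, give each variable its value at $x_t$ in $C_n^\sigma$. For each atomic $b$ in $\rho$, let $R_b(-t,-t-l)$ be coefficient $l$ of its profile at $x_t$. All other weights are $0$.

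Every subformula of $\rho$ has the same value at $-t$ in this model as at $x_t$ in $C_n^\sigma$. This follows by induction on formula length. For a formula $[\alpha]\psi$, equation (12) and the induction hypothesis show that the atomic profiles, the test values and the values of $\psi$ agree at the three relevant positions. Lemma 4 then applies on both sides.

The premises of $\rho$ are therefore valid in this model. By model-soundness, its conclusion has value $1$ at state $0$. So the conclusion of $\sigma\rho$ has value $1$ at position $x_0=n$. ∎

Given a finite model-sound calculus, choose $n$ large enough for all its rules. Every theorem has value $1$ in $C_n$. By (11), the valid formula $\theta_n$ is not a theorem.

The formulas $\theta_n$ use only the box $[a]$. The proof therefore covers every $O$, and also the basic modal language, whose rules have no program metavariables. ∎

In particular, global consequence for the basic modal logic over $E$ has no finite axiomatization by schematic rules.

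## 7. Proof of Theorem D

Let $X=[0,1]$ with $xy=\min(x,y)$. Thus $x\to y$ is $1$ if $x\le y$, and $y$ otherwise. The variety generated by $X$ consists of the *Gödel algebras*: Heyting algebras satisfying $(x\to y)\vee(y\to x)=1$. It is locally finite, and the quotient of a Gödel algebra by a prime filter is a chain [9].

Add diamonds, with
$$\|\langle\alpha\rangle\varphi\|(s)=\bigvee_t\bigl(R_\alpha(s,t)\wedge\|\varphi\|(t)\bigr).$$
Extend the base calculus by monotonicity of diamonds and the dual axioms
$$\begin{gathered}
\langle\alpha\rangle0\to0,\qquad
\langle\alpha\rangle(\varphi\vee\psi)\to(\langle\alpha\rangle\varphi\vee\langle\alpha\rangle\psi),\qquad
\langle\chi?\rangle\varphi\leftrightarrow(\chi\wedge\varphi),\\
\langle\alpha\cup\beta\rangle\varphi\leftrightarrow(\langle\alpha\rangle\varphi\vee\langle\beta\rangle\varphi),\qquad
\langle\alpha;\beta\rangle\varphi\leftrightarrow\langle\alpha\rangle\langle\beta\rangle\varphi,\\
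\langle\alpha^*\rangle\varphi\leftrightarrow(\varphi\vee\langle\alpha\rangle\langle\alpha^*\rangle\varphi),\qquad
\langle\alpha^+\rangle\varphi\leftrightarrow\langle\alpha\rangle(\varphi\vee\langle\alpha^+\rangle\varphi).
\end{gathered}$$
Add the dual induction rules
$$(\varphi\vee\langle\alpha\rangle\psi)\to\psi\Rightarrow\langle\alpha^*\rangle\varphi\to\psi,\qquad
\langle\alpha\rangle(\varphi\vee\psi)\to\psi\Rightarrow\langle\alpha^+\rangle\varphi\to\psi.$$
Finally, add the Fischer Servi axioms, as in [5]. These are the implications expressing
$$\Diamond(x\to y)\le\Box x\to\Diamond y,\qquad \Diamond x\to\Box y\le\Box(x\to y)\tag{FS}$$
for $\Box=[\alpha]$ and $\Diamond=\langle\alpha\rangle$.

The axioms (FS) hold for every $[0,1]$-valued relation, by residuation. Compound diamonds satisfy the duals of (2), with joins in place of meets and $\Diamond_{\chi?}x=\|\chi\|\wedge x$. So the calculus is sound. It has a finite presentation because Gödel algebras are finitely based.

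### A finite refuting algebra

Suppose $\varphi$ is not a theorem. Repeat Proposition 2, closing $\Phi$ also under the dual unfolding equations. Let $\Diamond_ax$ be the least element of $B$ above $\langle a\rangle x$. This operator preserves finite joins, including the empty one.

The inductions proving Lemma 1 and (5), with inequalities reversed and meets replaced by joins, give
$$\Diamond_\alpha^\ell\ell(\psi)\le\ell(\langle\alpha\rangle\psi)\quad(\langle\alpha\rangle\psi\in\Phi),\qquad
\langle\alpha\rangle x\le\Diamond_\alpha^\ell x\quad(x\in B).$$
Together with the box inequalities, these yield $\|\psi\|=\ell(\psi)$ on $\Phi$. Hence $B$ refutes $\varphi$.

The atomic operators of $B$ satisfy (FS). Indeed, for $x,y\in B$,
$$\begin{gathered}
\langle a\rangle(x\to y)\le[a]x\to\langle a\rangle y\le\Box_ax\to\Diamond_ay,\\
\Diamond_ax\to\Box_ay\le\langle a\rangle x\to[a]y\le[a](x\to y).
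\end{gathered}$$
The last term of the first line and the first term of the second line belong to $B$. So (FS) follows from the definitions of $\Diamond_a$ and $\Box_a$.

### Representation

The next lemma is a finite, multimodal version of the canonical construction of Caicedo and Rodríguez [5]. We include a proof.

**Lemma 6.** *Let $B$ be a nontrivial finite Gödel algebra with meet-preserving operators $\Box_a$ and join-preserving operators $\Diamond_a$ satisfying (FS). Then $B$ embeds in a complex algebra $[0,1]^W$, preserving both kinds of operator.*

*Proof.* Let $W$ be the set of Gödel homomorphisms $B\to[0,1]$. They separate points, since prime filters do and nontrivial finite chains embed in $[0,1]$. Define
$$R_a(s,t)=\bigwedge_{x\in B}\Bigl(\bigl(s(\Box_ax)\to t(x)\bigr)\wedge\bigl(t(x)\to s(\Diamond_ax)\bigr)\Bigr).$$
Fix $a$ and $s$, and write $f(x)=s(\Box_ax)$ and $g(x)=s(\Diamond_ax)$. By definition,
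$$f(b)\le\bigwedge_t\bigl(R_a(s,t)\to t(b)\bigr),\qquad
\bigvee_t\bigl(R_a(s,t)\wedge t(b)\bigr)\le g(b).\tag{13}$$
We must prove equality in both. For $0<w\le1$, the set $F_w=\{x:f(x)\ge w\}$ is a filter, and $I_w=\{y:g(y)<w\}$ is an ideal.

**Claim.** If a prime filter $Q$ contains $F_w$ and misses $I_w$, there is $t\in W$ with $R_a(s,t)\ge w$, such that $t=1$ on $Q$ and $t<w$ outside $Q$.

Let $\eta:B\to B/Q$ be the quotient map. Two facts follow from (FS).

1. If $\eta x<\eta y$, then $f(x)<g(y)$. Otherwise $f(y\to x)\ge g(y)\to f(x)=1$, so $y\to x\in Q$, a contradiction.
2. If $\eta x\le\eta y$ and $y\in I_w$, then $f(x)\le g(y)$. Otherwise $g(x\to y)\le f(x)\to g(y)=g(y)<w$, so $x\to y\in Q\cap I_w$.

For each non-top element $j$ of the chain $B/Q$, put
$$A_j=\max\{f(x):\eta x\le j\},\qquad
U_j=\min\bigl(\{w\}\cup\{g(y):\eta y\ge j\}\bigr).$$
Both sequences are nondecreasing. We have $A_j<w$ because $F_w\subseteq Q$. Facts 1 and 2 give $A_j\le U_j$, and $A_i<U_j$ for $i<j$.

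Choose strictly increasing numbers $\lambda_j\in(0,1)$. Define $\iota(j)=(1-\lambda_j)A_j+\lambda_jU_j$, and send the top to $1$. For non-top $i<j$,
$$\iota(j)-\iota(i)=(1-\lambda_j)(A_j-A_i)+\lambda_i(U_j-U_i)+(\lambda_j-\lambda_i)(U_j-A_i)>0.$$
All non-top values are below $w$. The bottom is sent to $0$, since $g(0)=0$. Thus $t=\iota\circ\eta$ belongs to $W$.

By construction, $f(x)\le t(x)$ for all $x$, and $t(y)\le g(y)$ for $y\in I_w$. Outside $I_w$ we have $g\ge w$. Hence $R_a(s,t)\ge w$, proving the claim.

*Equality for boxes.* We may assume $f(b)<1$. Choose $w\in(f(b),1]$ such that $g$ takes no value strictly between $f(b)$ and $w$. Take a prime filter $Q\supseteq F_w$ omitting $b$.

If $y\in I_w$, then $g(y)\le f(b)$, so (FS) gives $y\to b\in F_w$. Thus $y\notin Q$, and the claim applies. It yields $t$ with $t(b)<w\le R_a(s,t)$, whence $R_a(s,t)\to t(b)<w$. Letting $w$ decrease to $f(b)$ proves the first equality in (13).

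*Equality for diamonds.* We may assume $w=g(b)>0$. For $x\in F_w$, the inequality $b\le x\to(x\wedge b)$ and (FS) give
$$g(x\wedge b)\ge f(x)\wedge g(b)=w.$$
So the filter generated by $F_w\cup\{b\}$ misses $I_w$. Extend it to a prime filter missing $I_w$. The claim gives $t$ with $t(b)=1$ and $R_a(s,t)\ge w$. This proves the second equality.

Thus $b\mapsto(s\mapsto s(b))$ is the required embedding. ∎

Since $B$ is finite, the embedding preserves the values of all formulas, including those with tests and iteration. Every non-theorem therefore has a $[0,1]$-valued countermodel, which proves completeness.

We have also shown that a formula is invalid exactly when it fails in a finite algebra of the kind in Lemma 6. Only the finitely many atomic programs and variables in the formula matter, so these algebras and valuations can be enumerated and checked effectively. Enumerating them in parallel with proofs decides validity. This proves Theorem D. ∎
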